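\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,tikz}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Cscr{\mathscr C}
\newcommand\Jscr{\mathscr J}
\newcommand\Fcal{\mathcal F}
\newcommand\ii{\mathfrak i}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\dist{\mathrm{dist}}

\begin{document}

\title{A short construction of families of proper minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
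Let $\{J_b\}_{b\in B}$ be a continuous family of H\"older complex structures
on an open surface $X$, where $B$ is a compact Euclidean neighbourhood retract.
Alarc\'on and Forstneri\v c proved that there is a continuous family of
$J_b$-conformal minimal immersions $X\to\R^3$ with prescribed flux whose
projections to $\R^2$ are proper. We give a short proof of their theorem.
Every step is a L\'opez--Ros transformation about a coordinate axis, so only
scalar functions have to be approximated, and the geometry takes place
in a single triangle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives a simpler proof of the existence of continuous families of
proper minimal surfaces in $\R^3$ with prescribed complex structures and flux.

Morales \cite{Morales} showed in 2003 that the disc admits a proper conformal
minimal immersion in $\R^3$. Alarc\'on and L\'opez \cite{AL} then found such an
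immersion on every open Riemann surface, with any flux and with a proper
projection to a plane. Forstneri\v c \cite{F} developed approximation theory on
families of open Riemann surfaces and asked whether proper minimal surfaces
exist in families. Drinovec Drnov\v sek and Kali\v snik \cite{DK} constructed
families of proper harmonic maps to $\R^2$, and Alarc\'on and Forstneri\v c
\cite{AF} answered the question.

Throughout, $X$ is a connected, second countable, open, oriented smooth surface
and $B$ is a compact Euclidean neighbourhood retract. We fix a continuous family
$\Jscr=\{J_b\}_{b\in B}$ of complex structures on $X$ of local H\"older class
$\Cscr^\alpha$, $0<\alpha<1$. The following is \cite[Theorem 1.1]{AF}, with the
addition of an arbitrary lower bound $\tau$ which streamlines the induction.

\begin{theorem}\label{th:main}
Let $\Fcal_b:H_1(X,\Z)\to\R^3$, $b\in B$, be a continuous family of homomorphisms
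and let $\tau:X\to\R$ be continuous. There is a continuous map
$u:B\times X\to\R^3$ such that each $u_b=u(b,\cdot)=(u_{b,1},u_{b,2},u_{b,3})$
is a $J_b$-conformal minimal immersion with $\Flux_{u_b}=\Fcal_b$ and
\begin{equation}\label{eq:growth}
	\max\{u_{b,1},u_{b,2}\}\ge\tau\quad\text{on } X.
\end{equation}
In particular, if $\tau$ is an exhaustion function, then
$(u_{b,1},u_{b,2}):X\to\R^2$ and $u_b:X\to\R^3$ are proper for every $b\in B$.
\end{theorem}

Here, a real map $u_b$ is a $J_b$-conformal minimal immersion precisely when
$\Phi_b=2\partial_{J_b}u_b$ is a nowhere vanishing $J_b$-holomorphic $1$-form
which is \emph{null}, meaning that the squares of its components add up to zero.
Its flux is given by $\Flux_{u_b}(C)=\Im\oint_C\Phi_b$; see
\cite[Chapter 2]{AFL21}. Taking $\Fcal_b=0$ and integrating $\Phi_b$ recovers
\cite[Corollaries 1.2 and 1.3]{AF}.

\begin{corollary}
There is a continuous family of $J_b$-holomorphic null immersions
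$F_b:X\to\C^3$, $b\in B$, with $(\Re F_{b,1},\Re F_{b,2}):X\to\R^2$ proper.
The maps $(F_{b,1},F_{b,2}):X\to\C^2$ are then proper holomorphic immersions.
\end{corollary}

The proof in \cite{AF} invokes the Oka principle on families of Riemann surfaces,
the Mergelyan theorem for families of minimal immersions, two parametric convex
integration lemmas, and an extension of the period dominating sprays of
Alarc\'on and L\'arusson \cite{ALa}. Its induction carries along a division of the
boundary into arcs, with nonvanishing conditions at the division points, and it
has one noncritical and two critical cases.

We import only two facts about families, both of which also underlie \cite{AF}:
Mergelyan's theorem for \emph{functions}, and the existence of nowhere vanishing
holomorphic $1$-forms (Theorem \ref{th:F}). There are three simplifications.
First, a single lemma on L\'opez--Ros transformations (Lemma \ref{lem:LR}) solves
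the period problem, moves arcs, and moves discs. It allows the components of
$\Phi_b$ to have zeros, so these need not be tracked. Second, the convex
integration it needs is given by an explicit formula (Lemma \ref{lem:CI}).
Third, we build $X$ from edges and triangles and keep track only of the fact that
two open sets cover the part already built. No case analysis of the topology is
needed.

The ideas taken from earlier work are these. Lifting arcs first and then moving
discs with one coordinate frozen is the method of Alarc\'on and L\'opez \cite{AL},
which was adapted to families in \cite{DK,AF}. As in \cite{AF}, the sets on which
a given coordinate is large are chosen independently of $b$. The transformation
is due to L\'opez and Ros \cite{LR}. Correcting periods by nowhere vanishing
multipliers goes back to Gunning and Narasimhan \cite{GN}. Parametric versions
appear in \cite[Section 2]{AFL19} and, for the L\'opez--Ros transformation, in
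\cite[Section 2]{ALa} and \cite{AF}; these are the closest predecessors of
Lemma \ref{lem:LR}. Rapid oscillation is Gromov's device \cite{Gromov}, and
Lemma \ref{lem:collapse} uses Whitehead's elementary collapses \cite{W}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of complex structures}
Continuity of $\Jscr$ means that $b\mapsto J_b|_\Omega$ is continuous in the
$\Cscr^\alpha$ norm for every relatively compact domain $\Omega\subset X$.
We call a map $h:B\times X\to\C^n$ \emph{$\Jscr$-holomorphic} if it is continuous
and each $h_b=h(b,\cdot)$ is $J_b$-holomorphic. A compact set $S\subset X$ is
\emph{Runge} if no component of $X\setminus S$ is relatively compact.
Part (a) of the next result combines \cite[Theorems 1.1 and 1.3]{F}, and
part (b) is \cite[Theorem 7.1]{F}.

\begin{theorem}[Forstneri\v c]\label{th:F}
\leavevmode
\begin{enumerate}[\rm (a)]
\item Let $S\subset X$ be a compact Runge set and let $h:B\times S\to\C$ be
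continuous, with each $h_b$ being $J_b$-holomorphic in the interior of $S$.
Then $h$ is a uniform limit on $B\times S$ of $\Jscr$-holomorphic functions
$B\times X\to\C$.
\item There are nowhere vanishing $J_b$-holomorphic $1$-forms $\theta_b$ on $X$
which depend continuously on $(b,x)\in B\times X$.
\end{enumerate}
\end{theorem}

We fix such a family $\theta=\{\theta_b\}_{b\in B}$.

\subsection{Weierstrass data and L\'opez--Ros transformations}\label{ss:W}
A \emph{Weierstrass family} is a family of $1$-forms $\Phi=f\theta$, where
$f:B\times X\to\C^3\setminus\{0\}$ is $\Jscr$-holomorphic,
$f_1^2+f_2^2+f_3^2=0$, and the three components of $f_b$ are linearly independent
over $\C$ for each $b$. Such families exist. Indeed, Theorem \ref{th:F}(a) for a
two-point set gives a $\Jscr$-holomorphic function $g$ with every $g_b$
nonconstant, and we may take
\begin{equation}\label{eq:start}
	f=\bigl(1-g^2,\ \ii(1+g^2),\ 2g\bigr),\qquad \ii=\sqrt{-1}.
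\end{equation}

Fix $k\in\{1,2,3\}$ and let $i<j$ be the other two indices. For $z\in\C^3$ put
$z^\pm=(z_i\pm\ii z_j)/\sqrt2$. The coordinates $(z^+,z^-,z_k)$ are unitary, and
in them the nullity condition reads $2z^+z^-+z_k^2=0$. The \emph{L\'opez--Ros
transform} of $\Phi$ about the $k$-th axis by a $\Jscr$-holomorphic function $h$
is given in these coordinates by
\[
	\Phi^h=(e^h\Phi^+,\ e^{-h}\Phi^-,\ \Phi_k).
\]
It is null and nowhere vanishing. If $h$ is small enough on $B\times T$ for a
given closed disc $T\subset X$, then $\Phi^h$ is again a Weierstrass family.
This is because the Gram determinant of the components of $f_b$ in $L^2(T)$ has a
positive lower bound on the compact space $B$.

\subsection{An explicit convex integration lemma}
Although $e^he^{-h}=1$, the weak limits of $e^h$ and $e^{-h}$ can be prescribed
independently.

\begin{lemma}\label{lem:CI}
Let $a^+,a^-:B\times[0,1]\to\C$ be continuous. There is a uniformly bounded
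sequence of continuous functions $h_n:B\times[0,1]\to\C$, vanishing on
$B\times\{0,1\}$, such that
\begin{equation}\label{eq:weak}
	\int_I\bigl(e^{\pm h_n(b,s)}-a^\pm(b,s)\bigr)\,q(s)\,ds\longrightarrow0
\end{equation}
uniformly in $b\in B$, in intervals $I\subset[0,1]$, and in $q$ belonging to any
given compact subset of $\Cscr([0,1],\C)$.
\end{lemma}

\begin{proof}
For $w\in\C$ and $r\in\R$ set $G(w,r)=2we^{2\pi\ii r}-2\pi\ii r$. With
$\zeta=e^{2\pi\ii r}$ we have $e^{G}=\zeta^{-1}e^{2w\zeta}$ and
$e^{-G}=\zeta e^{-2w\zeta}$. The mean values of these functions on the circle
$|\zeta|=1$ are $2w$ and $0$. Let $H(b,s,r)$ be $2$-periodic in $r$, with
\[
	H(b,s,r)=\begin{cases}
	\phantom{-}G(a^+(b,s),r), & 0\le r<1,\\
	-G(a^-(b,s),r), & 1\le r<2.
	\end{cases}
\]
Then $E(s,r)=\bigl(e^{\pm H(b,s,r)}-a^\pm(b,s)\bigr)q(s)$ has mean zero in $r$.
It is bounded and uniformly continuous in $s$, uniformly in $b$, $r$, and $q$.
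Cut $I$ into intervals $[s_0,s_0+2/n]$ and a remainder of length less than $2/n$.
On each of these intervals, $E(s_0,ns)$ has integral zero and differs from
$E(s,ns)$ by a uniform $o(1)$. Hence $\int_IE(s,ns)\,ds\to0$ uniformly.

Now set $h_n(b,s)=\chi_n(s)H(b,s,ns)$, where $\chi_n:[0,1]\to[0,1]$ is continuous,
vanishes at the multiples of $1/n$, and equals $1$ outside a set of measure $1/n$.
Since $H$ is bounded, $h_n$ is continuous, and the factor $\chi_n$ changes the
integrals by $O(1/n)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Preparations}
Fix a smooth triangulation of $X$. A \emph{polyhedron} is a finite subcomplex of a
linear subdivision of it. Any finitely many polyhedra are subcomplexes of a common
subdivision. We write $Y(S)$ for the union of the closed triangles of a
polyhedron $S$.

\begin{lemma}\label{lem:collapse}
Let $A\subset L$ be Runge polyhedra. There are Runge polyhedra
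\[
	A\subset L_0\subset L_1\subset\dots\subset L_r=L
\]
such that $Y(L_0)=Y(A)$ and each $L_\nu$, $\nu\ge1$, is the union of $L_{\nu-1}$
and a triangle which meets $L_{\nu-1}$ exactly in two of its sides.
In particular, $L_0$ is a deformation retract of $L$.
\end{lemma}

\begin{proof}
Suppose that $L$ has a triangle not contained in $A$. As $A$ is Runge, there is a
path in $X\setminus A$ from the interior of this triangle to $X\setminus L$ which
avoids the vertices. It first meets the boundary of $L$ in an edge
$\gamma\not\subset A$ which belongs to exactly one triangle $T$ of $L$. Delete the
interiors of $T$ and $\gamma$ from $L$. What remains contains $A$, and it is Runge
because the deleted set is joined to $X\setminus L$ across $\gamma$.
Repeat this as long as possible.
\end{proof}

For $A=\varnothing$ we call $L_0$ a \emph{spine} of $L$. It is a Runge graph and a
deformation retract of $L$, and it contains all vertices of $L$ and all edges of
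$L$ not lying in $Y(L)$. We orient its edges arbitrarily. The next lemma is the
analytic core of the proof.

\begin{lemma}\label{lem:LR}
Let $\Phi=f\theta$ be a Weierstrass family, $k\in\{1,2,3\}$, $S$ a Runge polyhedron
with $Y=Y(S)\ne\varnothing$, and $\Gamma$ a spine of $S$. For each edge $\gamma$ of
$\Gamma$ let $c_\gamma:B\to\C^3$ be a continuous map whose $k$-th component is zero,
with $c_\gamma=0$ if $\gamma\subset Y$. Given $\epsilon>0$, there is a Weierstrass
family $\Phi'=f'\theta$ with $\Phi'_k=\Phi_k$ such that the following hold for all
$b\in B$ and all edges $\gamma$ of $\Gamma$.
\begin{enumerate}[\rm (a)]
\item $|f'_b-f_b|<\epsilon$ on $Y$.
\item $\int_\gamma(\Phi'_b-\Phi_b)=c_\gamma(b)$.
\item $\bigl|\int_I(\Phi'_b-\Phi_b)\bigr|<|c_\gamma(b)|+\epsilon$ for every subarc
$I\subset\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrise each edge $\gamma$ regularly by $s\in[0,1]$ and write
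$\Phi_b^\pm=\varphi^\pm(b,s)\,ds$ along it. By the identity theorem,
$\varphi^+(b,\cdot)$ and $\varphi^-(b,\cdot)$ are linearly independent on every
subinterval. Choose continuous functions $\chi,\eta\ge0$, not identically zero,
with disjoint compact supports in $(0,1)$. On $B\times\gamma$ define
\[
	a^\pm=1+c_\gamma^\pm\,
	\frac{\chi\,\overline{\varphi^\pm}}{\int_0^1\chi\,|\varphi^\pm|^2\,ds}.
\]
For every subarc $I\subset\gamma$ we then have
\begin{equation}\label{eq:target}
	\int_I(a^\pm-1)\,\Phi_b^\pm=\lambda^\pm c_\gamma^\pm(b),
	\quad\text{where $0\le\lambda^\pm\le1$, and $\lambda^\pm=1$ if $I=\gamma$.}
\end{equation}
Our task is to replace the pair $a^\pm$ by a pair $e^{\pm h}$ with $h$
being $\Jscr$-holomorphic.

\smallskip\noindent\emph{Correction terms.}
Let $N$ be twice the number of edges of $\Gamma$. For a continuous map
$g:B\times\Gamma\to\C^N$ and $t\in\C^N$, write $t\cdot g=\sum t_\mu g_\mu$ and set
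\[
	P(b,t)=\Bigl(\int_\gamma a^\pm e^{\pm t\cdot g}\,\Phi_b^\pm\Bigr)_{\gamma,\pm}
	\in\C^N,\qquad \Lambda_b=D_tP(b,0).
\]
First let the components of $g$ be the functions $\eta\,\overline{\varphi^+}$ and
$\eta\,\overline{\varphi^-}$ on the individual edges, extended by zero to $\Gamma$.
Then $\Lambda_b$ is block diagonal, with one $2\times2$ block for each edge. Since
$a^\pm=1$ on the support of $\eta$, this block is, up to the sign of a row, the Gram
matrix of $\varphi^+,\varphi^-$ in $L^2(\eta\,ds)$. Hence $\Lambda_b$ is invertible.
By Theorem \ref{th:F}(a) on $\Gamma$ and compactness of $B$, we can replace $g$ by
a $\Jscr$-holomorphic map $B\times X\to\C^N$ for which every $\Lambda_b$ is still
invertible. Fix this $g$.

\smallskip\noindent\emph{Oscillation.}
On each edge not contained in $Y$ take the $n$-th function given by
Lemma \ref{lem:CI}, and extend by zero to the rest of $B\times S$. By
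Theorem \ref{th:F}(a), the result is within $1/n$ of a $\Jscr$-holomorphic function
$h_n$ on $B\times X$. Then $h_n\to0$ uniformly on $B\times Y$. Moreover,
\eqref{eq:weak} holds on every edge of $\Gamma$, because the sequence in
Lemma \ref{lem:CI} is uniformly bounded and $a^\pm=1$ on the edges in $Y$.
Taking $q=e^{\pm t\cdot g}\varphi^\pm$ gives
\begin{equation}\label{eq:conv}
	\int_I\bigl(e^{\pm h_n}-a^\pm\bigr)e^{\pm t\cdot g}\,\Phi_b^\pm\longrightarrow0
\end{equation}
uniformly in $b\in B$, $|t|\le1$, and subarcs $I$ of edges of $\Gamma$.

\smallskip\noindent\emph{Exact integrals.}
Define $P_n$ like $P$, with $e^{\pm h_n}$ in place of $a^\pm$. These maps are
continuous in $(b,t)$ and holomorphic in $t$, and $P_n\to P$ uniformly for $|t|\le1$
by \eqref{eq:conv}. Choose $0<\rho<1$ such that
$\|\mathrm{Id}-\Lambda_b^{-1}D_tP(b,t)\|\le1/4$ for $b\in B$ and $|t|\le\rho$.
By the Cauchy estimates, for large $n$ and all $b$ the map
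\[
	t\longmapsto t-\Lambda_b^{-1}\bigl(P_n(b,t)-P(b,0)\bigr)
\]
is $\frac12$-Lipschitz on the ball $|t|\le\rho$. Its value at $0$ tends to zero
uniformly in $b$. So for large $n$ it is a contraction of this ball into itself.
Its fixed point $t_n(b)$ is continuous in $b$, tends to zero uniformly, and satisfies
$P_n(b,t_n(b))=P(b,0)$.

Let $\Phi'=\Phi^h$ with $h=h_n+t_n\cdot g$ and $n$ large. As $h\to0$ uniformly on
$B\times Y$, this is a Weierstrass family satisfying (a). The identity
$P_n(b,t_n(b))=P(b,0)$ and \eqref{eq:target} give (b). Finally, by \eqref{eq:target},
\eqref{eq:conv}, and $t_n\to0$, the integral in (c) converges uniformly to the vector
with unitary coordinates $(\lambda^+c_\gamma^+,\lambda^-c_\gamma^-,0)$, whose length
is at most $|c_\gamma|$.
\end{proof}

\begin{definition}
A \emph{solution} on a connected polyhedron $L$ is a pair $(\Phi,u)$ in which
$\Phi=f\theta$ is a Weierstrass family on $X$ satisfying
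\begin{equation}\label{eq:periods}
	\oint_C\Phi_b=\ii\Fcal_b(C)\quad\text{for all closed curves $C\subset L$
	and all $b\in B$,}
\end{equation}
and $u:B\times L\to\R^3$ is a continuous map such that each $u_b$ is a primitive of
$\Re\Phi_b$ on $L$. Approximation of a solution on $K\subset L$ means uniform
approximation of $f$ and $u$ on $B\times K$.
\end{definition}

Lemma \ref{lem:LR} allows us both to extend solutions and to move them.

\begin{lemma}\label{lem:extend}
Let $K\subset L$ be connected Runge polyhedra with $K=Y(K)\neq\varnothing$.
Every solution on $K$ can be approximated on $K$ by solutions on $L$.
\end{lemma}

\begin{proof}
Let $S=L_0$ be given by Lemma \ref{lem:collapse} with $A=K$, and let $\Gamma$ be a
spine of $S$. The class $\ii\Fcal_b-[\Phi_b]\in H^1(S,\C^3)$ vanishes on $K$. By the
exact sequence of the pair $(S,K)$, it is represented by a simplicial cocycle
$c=(c_1,c_2,c_3)$ which vanishes on the edges of $K$. We choose $c$ to depend linearly
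on the class, and hence continuously on $b$. Apply Lemma \ref{lem:LR} with $k=3$ to
the values of $(c_1,c_2,0)$ on the edges of $\Gamma$, and then with $k=1$ to those of
$(0,0,c_3)$. The resulting family $\Phi'$ satisfies \eqref{eq:periods} on $\Gamma$,
hence on $L$, and it approximates $\Phi$ on $K$. Let $u'_b$ be the primitive of
$\Re\Phi'_b$ which agrees with $u_b$ at a fixed point of $K$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $(\Phi,u)$ be a solution on a connected Runge polyhedron $L$, and let
$S\subset L$ be a Runge polyhedron with $Y=Y(S)\ne\varnothing$. Let $v:S\to\R^3$ be
continuous and locally constant on $Y$, with $v_k=0$ for some $k$. Given $\epsilon>0$,
there is a solution $(\Phi',u')$ on $L$ with
\[
	u'_k=u_k\ \text{ on } B\times L,\qquad
	|u'-u-v|<\epsilon\ \text{ on } B\times S,\qquad
	|f'-f|<\epsilon\ \text{ on } B\times Y.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:collapse} we may enlarge $S$, without changing $Y$, to a Runge
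deformation retract of $L$. Extend $v$ to it continuously, keeping $v_k=0$. Subdivide
so that $v$ oscillates by less than $\epsilon/3$ on each edge, and choose a spine
$\Gamma$ of $S$. Apply Lemma \ref{lem:LR} with a small $\epsilon'<\epsilon/3$, taking
for $c_\gamma$ the increment of $v$ along $\gamma$.

By (b), $\Phi'_b-\Phi_b$ has no periods on $\Gamma$, hence none on $L$, and its real
part has a primitive $w_b$ on $L$ which equals $v$ at every vertex of $S$. The $k$-th
component of $w_b$ is zero. By (c), $|w_b-v|<\epsilon$ on $\Gamma$. On each triangle
of $S$ the map $v$ is constant, so the same bound follows from (a) if $\epsilon'$ is
small enough. Since $S=\Gamma\cup Y$, we can take $u'_b=u_b+w_b$.
\end{proof}

\subsection{Reduction to an inductive step}
For a solution $(\Phi,u)$ on $L$ put
\[
	U_i=\{x\in L:\ u_{b,i}(x)>\tau(x)\text{ for all }b\in B\},\qquad i=1,2.
\]
These sets are open in $L$, since $B$ is compact. We say that the solution
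\emph{covers} a set $A\subset L$ if $A\subset U_1\cup U_2$. If a compact set $C$ lies
in $U_1$, in $U_2$, or in $U_1\cup U_2$, then it still does after any change of $u$
which is small enough on $B\times C$. All approximations below are taken close enough
for the finitely many inclusions at hand to persist.

\begin{proposition}\label{prop:step}
Let $K\subset L$ be connected Runge polyhedra with $K=Y(K)\ne\varnothing$.
A solution on $K$ which covers $K$ can be approximated on $K$ by solutions on $L$
which cover $L$.
\end{proposition}

Let us deduce the theorem. Exhaust $X$ by connected Runge polyhedra
$K_j=Y(K_j)\subset\mathring K_{j+1}$, where $K_1$ is a triangle. To obtain these, take
large connected unions of triangles and add the relatively compact components of
their complements. The family \eqref{eq:start} gives a solution $(f^1\theta,u^1)$ on
$K_1$, which covers $K_1$ once a large constant is added to its first component.
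Proposition \ref{prop:step} yields solutions $(f^j\theta,u^j)$ on $K_j$, covering
$K_j$, such that
\[
	|f^{j+1}-f^j|+|u^{j+1}-u^j|\le2^{-j}\min\{1,|f^j|\}\quad\text{on } B\times K_j.
\]
Thus $f^j\to f$ and $u^j\to u$ uniformly on compact subsets of $B\times X$. The map
$u$ is continuous, and $f$ is $\Jscr$-holomorphic and null. It has no zeros, since
$|f|\ge|f^j|\prod_{\nu\ge j}(1-2^{-\nu})>0$ on $B\times K_j$. In the limit we have
$du_b=\Re(f_b\theta_b)$, that is, $2\partial_{J_b}u_b=f_b\theta_b$, and
\eqref{eq:periods} holds on $X$. So $u_b$ is a $J_b$-conformal minimal immersion with
flux $\Fcal_b$. Each point of $X$ is covered by all but finitely many of the solutions,
which gives \eqref{eq:growth}. If $\tau$ is an exhaustion function, the preimage of a
compact set under $(u_{b,1},u_{b,2})$ or $u_b$ is a closed subset of some compact set
$\{\tau\le c\}$. This proves Theorem \ref{th:main}, granted the proposition.

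\subsection{The induction}
We prove Proposition \ref{prop:step}. By Lemma \ref{lem:extend} we may assume that
$(\Phi,u)$ is a solution on $L$ which covers $K$. Let
$K\subset L_0\subset\dots\subset L_r=L$ be given by Lemma \ref{lem:collapse}. We cover
these sets in turn by finitely many applications of Lemma \ref{lem:move}. In each of
them $K\subset S$ and $v=0$ on $K$, so the total change on $K$ can be made as small as
we wish. The letters $u,U_1,U_2$ always refer to the current solution.

\medskip\noindent{\bf Adding edges.}
This uses the third axis.

\begin{claim}\label{cl:edges}
Let $K\subset A\subset S\subset L$ be Runge polyhedra with $Y(S)=Y(A)$, and assume that
$A$ is covered. Let $C_1,\dots,C_l\subset S$ be compact sets with
$C_m\cap A\subset U_{i_m}$, where $i_m\in\{1,2\}$. One application of
Lemma \ref{lem:move} makes the solution cover $S$ and satisfy $C_m\subset U_{i_m}$ for
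all $m$.
\end{claim}

\begin{proof}
Using any distance function on $X$, let $v=M\dist(\cdot,A)\,(1,1,0)$ with $M>0$.
Adding $v$ decreases no component of $u$. The sets $S\setminus(U_1\cup U_2)$ and
$C_m\setminus U_{i_m}$ are compact and disjoint from $A$. Hence $u+v$ satisfies all the
required inequalities when $M$ is large. Apply Lemma \ref{lem:move} with $k=3$.
\end{proof}

Taking $A=K$, $S=L_0$, and $l=0$, we cover $L_0$.

\medskip\noindent{\bf Adding a triangle.}
Suppose that $A=L_{\nu-1}$ is covered and $L_\nu=A\cup T$. Identify $T$ affinely with
$\{(x,y)\in\R^2:0\le y\le1-|x|\}$ so that $A\cap T$ is the roof $y=1-|x|$.
The roof lies in $U_1\cup U_2$. So there is a partition $-1=x_0<\dots<x_l=1$ such that
the part of the roof over $[x_{m-1},x_m]$ lies in a single set $U_{i_m}$.
Let $Q_m$ be the part of $T$ over this interval (Figure \ref{fig:T}). Let $A_0$ be the
union of $A$ and the vertical segments $T\cap\{x=x_m\}$, and put
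\[
	A_m=A_0\cup Q_1\cup\dots\cup Q_m,\qquad C_m=Q_m\cap A_0=Q_m\cap A_{m-1}.
\]
Thus $C_m$ consists of the roof and the vertical sides of $Q_m$, and
\[
	Q_m\setminus C_m=\{x_{m-1}<x<x_m,\ 0\le y<1-|x|\}.
\]
All of $A_0,\dots,A_l$ are Runge. Indeed, $X\setminus A_m$ is the union of
$X\setminus L_\nu$ and the convex sets $Q_p\setminus C_p$ for $p>m$, each of which is
joined to $X\setminus L_\nu$ across its base.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!25] (0.96,0)--(0.96,1.536)--(2.24,0.768)--(2.24,0)--cycle;
\draw (0.96,0)--(0.96,1.536)--(2.24,0.768)--(2.24,0);
\draw[dashed] (-4,0)--(4,0);
\draw[very thick] (-4,0)--(0,2.4)--(4,0);
\draw[very thick] (-2.4,0)--(-2.4,0.96) (-0.9,0)--(-0.9,1.86)
	(0.8,0)--(0.8,1.92) (2.4,0)--(2.4,0.96);
\node at (1.6,0.5) {$D$};
\node at (-2.4,1.7) {$A$};
\node[below] at (0.8,0) {$x_{m-1}$};
\node[below] at (2.4,0) {$x_m$};
\node[below] at (-1.8,0) {$X\setminus L_\nu$};
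\end{tikzpicture}
\caption{The triangle $T$ and the disc $D\subset Q_m$. The thick lines lie in $A_0$.}
\label{fig:T}
\end{figure}

By Claim \ref{cl:edges} with $S=A_0$, we can arrange the case $m=0$ of the following
statement.
\begin{equation}\label{eq:hyp}
	\text{$A_m$ is covered, and $C_p\subset U_{i_p}$ for $p=1,\dots,l$.}
\end{equation}
Assume that it holds for $m-1$, and write $i=i_m$. Then $Q_m\setminus U_i$ is a compact
subset of $Q_m\setminus C_m$. Shrinking $Q_m$ slightly by a homothety centred at the
midpoint of its base gives a closed convex polygon $D$ with
\[
	Q_m\setminus U_i\subset D\subset Q_m\setminus C_m .
\]
The disjoint union $S=A_{m-1}\cup D$ is Runge, because removing a closed disc from a
component of $X\setminus A_{m-1}$ does not disconnect it. Let $v=0$ on $A_{m-1}$, and on
$D$ let $v$ be a large positive multiple of the $(3-i)$-th standard basis vector of
$\R^3$. Apply Lemma \ref{lem:move} with $k=i$.

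The new solution satisfies $D\subset U_{3-i}$. Its $i$-th component is unchanged on all
of $L$, so we still have $Q_m\setminus D\subset U_i$. Hence $Q_m$ is covered. On
$A_{m-1}$, which contains every $C_p$, the change is as small as we like. This proves
\eqref{eq:hyp} for $m$.

After $l$ steps the set $A_l=L_\nu$ is covered, and after $r$ triangles so is $L$.
This proves Proposition \ref{prop:step}, and with it Theorem \ref{th:main}. \qed

\begin{remark}
The exhaustion may start from any connected Runge polyhedron
$K_1=Y(K_1)\neq\varnothing$ and any solution on it, provided the exhaustion function
$\tau$ is chosen sufficiently negative on $K_1$. Hence every such solution can be
approximated on $K_1$ by proper families as in Theorem \ref{th:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF}
A.~Alarc\'on and F.~Forstneri\v c.
Families of proper minimal surfaces.
Preprint, 2026. arXiv:2605.19883.

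\bibitem{AFL19}
A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
Every meromorphic function is the Gauss map of a conformal minimal surface.
\emph{J. Geom. Anal.}, 29:3011--3038, 2019.

\bibitem{AFL21}
A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez.
\emph{Minimal surfaces from a complex analytic viewpoint}.
Springer Monographs in Mathematics. Springer, Cham, 2021.

\bibitem{ALa}
A.~Alarc\'on and F.~L\'arusson.
A strong parametric h-principle for complete minimal surfaces.
\emph{J. Geom. Anal.}, 35, 2025. arXiv:2106.03495.

\bibitem{AL}
A.~Alarc\'on and F.~J. L\'opez.
Minimal surfaces in $\R^3$ properly projecting into $\R^2$.
\emph{J. Differential Geom.}, 90:351--381, 2012.

\bibitem{DK}
B.~Drinovec Drnov\v sek and J.~Kali\v snik.
Families of proper holomorphic maps.
arXiv:2511.11188, 2025.

\bibitem{F}
F.~Forstneri\v c.
Runge and Mergelyan theorems on families of open Riemann surfaces.
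arXiv:2412.04608, version of 24 May 2026.

\bibitem{Gromov}
M.~L. Gromov.
Convex integration of differential relations. I.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 37:329--343, 1973.

\bibitem{GN}
R.~C. Gunning and R.~Narasimhan.
Immersion of open Riemann surfaces.
\emph{Math. Ann.}, 174:103--108, 1967.

\bibitem{LR}
F.~J. L\'opez and A.~Ros.
On embedded complete minimal surfaces of genus zero.
\emph{J. Differential Geom.}, 33:293--300, 1991.

\bibitem{Morales}
S.~Morales.
On the existence of a proper minimal surface in $\R^3$ with the conformal type of a disk.
\emph{Geom. Funct. Anal.}, 13:1281--1301, 2003.

\bibitem{W}
J.~H.~C. Whitehead.
Simplicial spaces, nuclei and $m$-groups.
\emph{Proc. London Math. Soc. (2)}, 45:243--327, 1939.

\end{thebibliography}

\end{document}
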